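\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\br}[1]{\llbracket{#1}\rrbracket}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\var}{vbl}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\begin{document}
\title{Spanning forests in random regular graphs\\ and tree tilings in expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for fixed $d$, any given $n$-vertex forest of maximum degree at most $cd^{2/3}$ is \textbf{whp} contained in the random $d$-regular graph $G(n,d)$, where $c>0$ is an absolute constant. In particular, $G(n,d)$ \textbf{whp} has a $T$-factor for any given tree $T$ of such maximum degree, however many vertices $T$ has. We also prove that every $(n,d,\lambda)$-graph with $\lambda\le\gamma(\epsilon)d$ has a $T$-factor for every tree $T$ on at most $(1-\epsilon)d/\log d$ vertices. This asymptotically optimal bound was conjectured by Diskin, Hoshen and Zhukovskii, who proved it for $G(n,d)$.
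\end{abstract}

\section{Introduction}
For a tree $T$ on $k$ vertices, a \emph{$T$-factor} in an $n$-vertex graph is a collection of $\lfloor n/k\rfloor$ vertex-disjoint copies of $T$. We are interested in $T$-factors, and more generally in spanning forests, in regular graphs whose degree does not grow with $n$.

In the binomial random graph, spanning trees of bounded degree are well understood. Montgomery~\cite{Mon} showed that \textbf{whp}\footnote{With probability $1-o(1)$ as $n\to\infty$.} $G(n,C\log n/n)$ contains all $n$-vertex trees of maximum degree at most $\Delta$, where $C=C(\Delta)$. Cohen Antonir, Lichev and Zhukovskii~\cite{CLZ} recently removed the dependence of $C$ on $\Delta$.

In the uniformly random $d$-regular graph $G(n,d)$ with $d$ fixed, only special families have been treated. Robinson and Wormald~\cite{RW} found Hamilton cycles, and Kahn, Lubetzky and Wormald~\cite{KLW} found factors of sufficiently long cycles. Other results come from \emph{$(n,d,\lambda)$-graphs}, that is, $d$-regular graphs on $n$ vertices whose non-trivial eigenvalues lie in $[-\lambda,\lambda]$. By Friedman's theorem~\cite{Fri}, $G(n,d)$ is \textbf{whp} such a graph with $\lambda=3\sqrt d$. When $d/\lambda$ is a large constant, these graphs contain all almost spanning trees of bounded degree (Alon, Krivelevich and Sudakov~\cite{AKS}), and all spanning ones with linearly many leaves (Pavez-Sign\'e~\cite{PS}). The result of Hyde, Morrison, M\"uyesser and Pavez-Sign\'e~\cite{HMMP} covers all spanning trees of bounded degree, but it needs $d/\lambda=\Omega(\log^3n)$, and so does not apply to fixed $d$.

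Our starting point is a theorem of Diskin, Hoshen and Zhukovskii~\cite{DHZ}: for $\epsilon>0$ and large $d$, \textbf{whp} $G(n,d)$ has a $T$-factor for every tree $T$ on at most $(1-\epsilon)d/\log d$ vertices. The bound is optimal for stars, because the centres in a star-factor form a dominating set (see \cite{AW,DHZ}). They proposed two extensions. The first is to replace the bound on the \emph{size} of the trees by a bound on their \emph{degree}, allowing arbitrary spanning forests. The second, which they conjectured to hold, is to replace $G(n,d)$ by any $(n,d,\lambda)$-graph with $\lambda=o(d)$.

Our first main result removes the restriction on the size altogether.

\begin{theorem}\label{th: forest}
There is an absolute constant $c>0$ such that the following holds for every fixed $d\ge3$. For each $n$, let $F_n$ be a forest on $n$ vertices with maximum degree at most $cd^{2/3}$. Then \textbf{whp} $G(n,d)$ contains a copy of $F_n$.
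\end{theorem}

Thus any given spanning tree of maximum degree $\Delta$ appears \textbf{whp} once $d\ge C\Delta^{3/2}$, and so does a $T$-factor for any given tree $T=T_n$ of maximum degree $\Delta$. To our knowledge, no fixed $d$ was known to suffice even for $\Delta=3$.

Our second main result proves the conjecture from~\cite{DHZ} in a stronger form: one partition serves all trees at once.

\begin{theorem}\label{th: tiling}
For every $0<\epsilon<1$ there is $\gamma>0$ such that the following holds. Let $G$ be an $(n,d,\lambda)$-graph with $d\ge2$ and $\lambda\le\gamma d$, and let $2\le k\le(1-\epsilon)d/\log d$. Then there are disjoint sets $V_1,\ldots,V_k\subseteq V(G)$ of size $\lfloor n/k\rfloor$, every two of which are joined by a perfect matching. In particular, $G$ has a $T$-factor for every tree $T$ on $k$ vertices.
\end{theorem}

For the last sentence, let $V(T)=\{1,\ldots,k\}$ and take the union of the matchings corresponding to the edges of $T$. Together with Friedman's theorem, Theorem~\ref{th: tiling} contains the main theorem of~\cite{DHZ}, and the constant $1-\epsilon$ is optimal for the same reason as there. It needs no assumption on short cycles and no relation between $n$ and $d$. By comparison, the pseudo-random statement noted in~\cite{DHZ} concerns stars on at most $d/(10\log d)$ vertices and $\lambda=O(\sqrt d)$.

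Let us also say what we do not prove. The best possible form of Theorem~\ref{th: forest} would have $(1-\epsilon)d/\log d$ in place of $cd^{2/3}$. Theorem~\ref{th: tiling} reaches this degree for factors of small trees, but for general forests the range between the two bounds remains open. Moreover, Theorem~\ref{th: forest} concerns one forest at a time. We do not show that $G(n,d)$ contains all these forests simultaneously, nor do we settle the conjecture of~\cite{AKS} that a large constant ratio $d/\lambda$ forces all spanning trees of bounded degree.

\subsection{Organisation}
Section~\ref{s: outline} sketches both proofs, and Section~\ref{s: prelim} contains the tools we use. The main estimate behind Theorem~\ref{th: forest} is proved in Section~\ref{s: plant}, and the theorem is deduced in Section~\ref{s: grow}. Section~\ref{s: tiling}, which can be read independently of these two, proves Theorem~\ref{th: tiling}.

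\subsection{Notation}
We write $\br n=\{1,\ldots,n\}$ and $(n)_b=n(n-1)\cdots(n-b+1)$. Logarithms are natural. In a graph, $d(v,X)$ is the number of neighbours of $v$ in $X$, we put $e(X,Y)=\sum_{v\in X}d(v,Y)$, and $N(X)$ is the set of all vertices with a neighbour in $X$. Statements about $G(n,d)$ refer to those $n$ for which $dn$ is even. For a function $Y$ on a symmetric group, $\|Y\|^2$ is the average of $Y^2$.

\section{Proof outline}\label{s: outline}
For Theorem~\ref{th: forest} we use the second moment method in a directed configuration model, which is encoded by a single random permutation. Let $Y$ be the number of copies of the forest divided by its mean. In the classical applications, such as~\cite{RW}, the second moment is evaluated exactly, which is not practical for an arbitrary forest. We instead split $Y$ into orthogonal parts $Y_k$ of degree $k$, as in~\cite{EFP}, and show that $\|Y_k\|^2$ decays geometrically in $k$.

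The quantity $\|Y_k\|^2$ is controlled by a sum over pairs of isomorphic subforests with at most $k$ edges. Since the host graph is regular, each leaf of such a subforest causes cancellation worth a factor $\sqrt{k/n}$. (Cancellation of a similar kind is used by Eberhard, Manners and Mrazovi\'c~\cite{EMM} to count transversals.) We count the pairs in two ways, and the geometric mean of the two bounds matches this gain exactly. This is where the exponent $2/3$ comes from. The parts of bounded degree depend only on the numbers of short cycles, so the small subgraph conditioning method~\cite{RW,Jan} applies without an exact variance computation.

For Theorem~\ref{th: tiling} we follow~\cite{DHZ} in verifying Hall's condition in a partition that is close to random. We first find slightly more than $k$ disjoint sets, each containing $\Omega(d/k)$ neighbours of every vertex. This uses a two-phase colouring of the kind developed for the domatic number by Feige, Halld\'orsson, Kortsarz and Srinivasan~\cite{FHKS} and by Yuster~\cite{Yus}; see also Dragani\'c and Krivelevich~\cite{DK}. The classes may have density as low as $\log d/d$, where the expander mixing lemma gives no direct information. We obtain the required expansion from container arguments in the style of Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sap}, and we apply the Local Lemma to connected witnesses of all sizes, as Bilu and Linial~\cite{BL} do. The expansion holds in every union of boundedly many colour classes, so the sizes of the parts can be equalised greedily.

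\section{Preliminaries}\label{s: prelim}
The first two lemmas are standard (see~\cite{AS}).

\begin{lemma}\label{l: chernoff}
Let $X$ be a sum of independent Bernoulli random variables with mean $\mu$. For $x>0$ and $0<\delta\le1$,
\[
\Pr(X\ge x)\le(e\mu/x)^x,\qquad \Pr(|X-\mu|\ge\delta\mu)\le2e^{-\delta^2\mu/3},\qquad \Pr(X\le x)\le\delta^{-x}e^{-(1-\delta)\mu}.
\]
\end{lemma}

\begin{lemma}[Expander mixing lemma]\label{l: mixing}
Any two vertex sets $X,Y$ in an $(n,d,\lambda)$-graph satisfy $\big|e(X,Y)-d|X||Y|/n\big|\le\lambda\sqrt{|X||Y|}$.
\end{lemma}

Suppose that the vertices of a graph carry independent random variables, and that each event $E$ in a finite family $\mathcal F$ is determined by the variables on a non-empty set $\var(E)$ of vertices. Given $d\ge2$, define the \emph{load} of $\mathcal F$ to be
\[
\max_v\sum_{E\in\mathcal F:\ v\in\var(E)}\Pr(E)\exp\big(|\var(E)|/d^{10}\big).
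\]

\begin{lemma}\label{l: lll}
If the load of $\mathcal F$ is at most $d^{-11}$, then with positive probability no event of $\mathcal F$ occurs.
\end{lemma}
\begin{proof}
Let $x_E=\Pr(E)\exp(|\var(E)|/d^{10})\le d^{-11}$. The product of $1-x_{E'}$ over all $E'$ sharing a variable with $E$ is at least $\exp(-2|\var(E)|/d^{11})\ge\exp(-|\var(E)|/d^{10})$. Hence the general Lov\'asz Local Lemma \cite[Lemma 5.1.1]{AS} applies.
\end{proof}

Next, let $\Omega$ be a set of size $N$. Let $L_k$ be the space of real functions on $\Sym(\Omega)$ spanned by the indicators of the events $\{\sigma(x)=y\}$, where $x,y\in\Omega^k$ and $\sigma$ acts coordinatewise. For a function $Y$, let $Y_k$ be its orthogonal projection onto $L_k\cap L_{k-1}^\perp$, with $Y_0$ its mean. Call a function $\alpha\colon\Omega^k\times\Omega^k\to\mathbb R$ \emph{balanced} if
\begin{itemize}
\item $\alpha(x,y)=0$ whenever $x$ or $y$ has a repeated entry, and
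\item summing $\alpha$ over any one of its $2k$ coordinates, with the others fixed, gives zero.
\end{itemize}

\begin{lemma}\label{l: fourier}
Let $\sigma^*$ be a random element of $\Sym(\Omega)$ and let $Y(\sigma)=N!\,\Pr(\sigma^*=\sigma)$. For every $1\le k\le N/2$ there is a balanced $\alpha$ with $\sum\alpha(x,y)^2\le1$ such that
\[
\|Y_k\|^2\le\binom Nk\Big(\sum_{x,y}\alpha(x,y)\Pr(\sigma^*(x)=y)\Big)^2.
\]
\end{lemma}
\begin{proof}
For a partition $\mu$ of $N$, let $R_\mu$ be the corresponding irreducible orthogonal representation and $f^\mu$ its dimension. Let $\bar\mu$ be $\mu$ without its first row. Let $M_k$ be the permutation representation on $k$-tuples of distinct elements. By Young's rule (see~\cite{Sag}), $R_\mu$ occurs in $M_k$ if and only if $\mu_1\ge N-k$, and it has multiplicity $f^{\bar\mu}$ when $\mu_1=N-k$. The space $L_k$ is spanned by the matrix entries of $M_k$. So Plancherel's formula gives
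\[
\|Y_k\|^2=\sum_{\mu_1=N-k}f^\mu\|\E R_\mu(\sigma^*)\|_{\mathrm{HS}}^2\le\binom Nk\sum_{\mu_1=N-k}f^{\bar\mu}\|\E R_\mu(\sigma^*)\|_{\mathrm{HS}}^2,
\]
where $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm. The inequality $f^\mu\le\binom Nkf^{\bar\mu}$ holds because a standard tableau is determined by its part below the first row.

Summation over a coordinate is an equivariant map $M_k\to M_{k-1}$. Let $W$ be the common kernel of these $k$ maps. By Schur's lemma, $W$ contains all copies of $R_\mu$ with $\mu_1=N-k$. The last sum is therefore at most the squared Hilbert--Schmidt norm of the matrix $\big(\Pr(\sigma^*(x)=y)\big)_{x,y}$ restricted to $W$. This norm is the largest inner product of the matrix with a unit vector of $W\otimes W$, and the elements of $W\otimes W$ are balanced.
\end{proof}

Finally, let $\Omega=\br n\times\br D$, and call the sets $\{v\}\times\br D$ \emph{cells}. A permutation $\sigma$ of $\Omega$ defines a directed multigraph $\vec G(\sigma)$ on $\br n$: each $x\in\Omega$ gives an arc from the cell of $x$ to the cell of $\sigma(x)$. All in-degrees and out-degrees equal $D$.

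\begin{lemma}\label{l: transfer}
Fix $d\ge6$ and let $D=\lfloor d/2\rfloor$. Let $F_n$ be a graph on $n$ vertices. If for uniformly random $\sigma$ the underlying graph of $\vec G(\sigma)$ \textbf{whp} contains $F_n$, then so does $G(n,d)$.
\end{lemma}
\begin{proof}
Two sequences of distributions are \emph{contiguous} if the same events hold \textbf{whp} in both. We use three known facts. In each of them, the event on which we condition has probability bounded away from zero.
\begin{enumerate}[(i)]
\item For $D\ge3$, the uniformly random $D$-regular bipartite graph is contiguous to the union of $D$ independent uniform perfect matchings between its sides, conditioned on being disjoint~\cite{MRRW,Jan}.
\item For $D\ge2$, $G(n,2D)$ is contiguous to the multigraph with edges $\{v,\sigma_i(v)\}$, where $\sigma_1,\ldots,\sigma_D$ are independent uniform permutations of $\br n$, conditioned on being simple~\cite{GJKW}.
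\item For odd $d\ge5$, $G(n,d)$ is contiguous to the union of $G(n,d-1)$ and an independent uniform perfect matching, conditioned on being simple (see \cite[Section 4]{Wor}).
\end{enumerate}
Viewed as a bipartite multigraph on two copies of $\br n$, $\vec G(\sigma)$ is the bipartite configuration model. It is simple with probability bounded away from zero, and it is then uniform. So (i) transfers the hypothesis to $D$ random permutations conditioned on having no parallel arcs. Now apply (ii) and, if $d$ is odd, (iii).
\end{proof}

\section{Planting the forest}\label{s: plant}
In this section and the next, $\Delta\ge2$ and $D\ge2\Delta^{3/2}$ are integers, $\Omega=\br n\times\br D$ and $N=nD$. Let $F$ be a tree on $\br n$ of maximum degree at most $\Delta$, and let $m=n-1$. Root $F$ and direct its edges away from the root. The letter $C$ denotes an absolute constant which may change from line to line.

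For each arc $uv$ of $F$ choose a pair $(x,y)$ with $x$ in the cell of $u$ and $y$ in the cell of $v$, so that all the $x$'s are distinct and all the $y$'s are distinct. Let $P$ be the set of these $m$ pairs, and let $P^-$ and $P^+$ be the sets of their first and second entries. Let $\sigma_P$ be uniformly random among the permutations with $\sigma(x)=y$ for all $(x,y)\in P$.

Let $\Gamma$ be the group of pairs $(g,h)$ of permutations of $\Omega$ which map cells to cells and induce the same permutation of the cells. Replacing $\sigma$ by $h\sigma g^{-1}$ does not change the isomorphism type of $\vec G(\sigma)$. Take $(g,h)\in\Gamma$ uniformly at random, independently of $\sigma_P$, and set
\[
\sigma^*=h\sigma_Pg^{-1},\qquad Y(\sigma)=N!\,\Pr(\sigma^*=\sigma).
\]
Then $Y$ is $\Gamma$-invariant, $Y_0=1$ and $Y\in L_m$. If $Y(\sigma)>0$, then $\vec G(\sigma)$ contains a copy of $F$. The main result of this section is the following.

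\begin{proposition}\label{prop: levels}
There is an absolute constant $C_0$ such that $\|Y_k\|^2\le(C_0\Delta^{3/2}/D)^k$ for every $k\ge1$.
\end{proposition}

Since $Y\in L_m$, we may fix $1\le k\le m$. Let $\alpha$ be given by Lemma~\ref{l: fourier}. The probabilities $\Pr(\sigma^*(x)=y)$ are invariant under $(x,y)\mapsto(g(x),h(y))$ for $(g,h)\in\Gamma$. Averaging $\alpha$ over $\Gamma$ keeps it balanced and does not increase its norm, so we may assume that $\alpha$ is $\Gamma$-invariant. We may then replace $\sigma^*$ by $\sigma_P$ in Lemma~\ref{l: fourier}.

For $S\subseteq\br k$, let $Z_S$ be the set of all $z=(x,y)\in(P^-)^k\times(P^+)^k$ such that neither $x$ nor $y$ has a repeated entry, and $(x_i,y_i)\in P$ for every $i\in S$.

\begin{lemma}\label{l: expand}
$\displaystyle\|Y_k\|\le\binom Nk^{1/2}\sum_{S\subseteq\br k}\Big(\frac2N\Big)^{k-|S|}\Big|\sum_{z\in Z_S}\alpha(z)\Big|$.
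\end{lemma}
\begin{proof}
Let $x,y$ have no repeated entries and let $S=\{i:x_i\in P^-\}$. The event $\sigma_P(x)=y$ requires $(x_i,y_i)\in P$ for $i\in S$ and $y_i\notin P^+$ for $i\notin S$. In that case it has probability $1/(N-m)_{k-|S|}$, which is at most $(2/N)^{k-|S|}$ because $m+k\le N/2$.

Fix $S$ and sum $\alpha$ over all such $(x,y)$. We may include tuples with repeated entries, since $\alpha$ vanishes on them. As $\alpha$ is balanced, summing over $x_i\notin P^-$ is the same as summing over $x_i\in P^-$ and changing the sign, and likewise for $y_i$. Doing this for every $i\notin S$ gives $\sum_{z\in Z_S}\alpha(z)$.
\end{proof}

\subsection{Cancellation at the leaves}
A tuple $z=(x,y)$ defines a partition $\pi(z)$ of its $2k$ positions, in which two positions share a block if their entries lie in the same cell. For a partition $\pi$, let $b(\pi)$ be its number of blocks, let $s(\pi)$ be its number of singleton blocks, and set
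\[
w(\pi)=n^{-b(\pi)}(k/n)^{s(\pi)/2}.
\]
Among the tuples in which neither $x$ nor $y$ has a repeated entry, those with $\pi(z)=\pi$ form a single $\Gamma$-orbit, if there are any. Let $a(\pi)$ be the value of $\alpha$ on this orbit, or $0$ if there is no such orbit.

\begin{lemma}\label{l: cancel}
$\sum_\pi a(\pi)^2/w(\pi)\le C^kD^{-2k}$.
\end{lemma}
\begin{proof}
Since $(u)_i\ge(u/e)^i$ for $0\le i\le u$, the orbit belonging to $\pi$ has at least $(n/e)^{b(\pi)}(D/e)^{2k}$ elements. As $\sum\alpha^2\le1$, we get
\begin{equation}\label{eq: norm}
\sum_\pi n^{b(\pi)}a(\pi)^2\le e^{4k}D^{-2k}.
\end{equation}
If $k\ge n/4$, then $(n/k)^{s(\pi)/2}\le4^k$ and we are done. So assume that $k<n/4$.

Let $\{i\}$ be a singleton of $\pi$. For another block $B$, let $\pi_{i\to B}$ be obtained by moving $i$ into $B$. Take a tuple in the orbit of $\pi$ and sum $\alpha$ over its coordinate in position $i$. The sum is zero. It consists of $D(n-b(\pi)+1)\ge Dn/2$ terms equal to $a(\pi)$, at most $D$ terms equal to $a(\pi_{i\to B})$ for each $B$, and zeros. Hence
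\begin{equation}\label{eq: move}
|a(\pi)|\le\frac2n\sum_B|a(\pi_{i\to B})|.
\end{equation}
Order the positions, and apply \eqref{eq: move} repeatedly, always to the first singleton, until no singleton is left. Call a complete sequence of moves a \emph{history}. For a history $H$, let $r(H)$ be its length and $\pi_H$ its final partition. Each move destroys one or two singletons, so $s(\pi)/2\le r(H)\le2k$. Also $b(\pi)=b(\pi_H)+r(H)$.

At most $(2k)^r$ histories of length $r$ start at $\pi$, and so $\sum_H(4k)^{-r(H)}\le2$. By the Cauchy--Schwarz inequality,
\[
a(\pi)^2\le\Big(\sum_H(2/n)^{r(H)}|a(\pi_H)|\Big)^2\le2\sum_H(16k/n^2)^{r(H)}a(\pi_H)^2.
\]
Since $1/w(\pi)\le n^{b(\pi_H)}(n^2/k)^{r(H)}$, it follows that
\[
a(\pi)^2/w(\pi)\le2\cdot16^{2k}\sum_Hn^{b(\pi_H)}a(\pi_H)^2.
\]
A block that receives a position never moves afterwards. Thus a history, including its initial partition, is determined by its final partition and the set of positions that moved. Each partition is therefore the end of at most $4^k$ histories. Summing over $\pi$ and using \eqref{eq: norm} completes the proof.
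\end{proof}

\subsection{Counting pairs of subforests}
A \emph{leaf} of a subforest of $F$ is a vertex incident to exactly one of its arcs. The \emph{root} of a component is its vertex closest to the root of $F$. Let $t(j,q,\ell)$ count the pairs $(A,\iota)$ in which $A\subseteq F$ has $j$ arcs, $q$ components, $\ell$ leaves and no isolated vertices, and $\iota$ is an embedding of $A$ into $F$ that preserves directions.

\begin{lemma}\label{l: triples}
For $j\le k$, we have $t(j,q,\ell)\le C^k\Delta^{3j/2}n^q(n/k)^{\ell/2}$.
\end{lemma}
\begin{proof}
The claim is the geometric mean of the two bounds
\begin{equation}\label{eq: two}
t(j,q,\ell)\le C^k\Delta^{2j}n^q(n/k)^q\qquad\text{and}\qquad t(j,q,\ell)\le C^k\Delta^{j}n^q(n/k)^{\ell-q}.
\end{equation}
In proving them we use that $\binom ni\le(n/k)^ik^i/i!\le e^k(n/k)^i$ for all $i$.

For the first bound, choose the $q$ roots of $A$, in at most $e^k(n/k)^q$ ways. Choose the sequence of out-degrees of $A$ in depth-first order, in at most $C^k$ ways, and then the children themselves, in at most $\Delta^j$ ways. There are at most $n^q\Delta^j$ choices for $\iota$.

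For the second bound, mark one leaf in each component, marking the root whenever it is a leaf. Let $A_0$ be the union of the paths from the $\ell-q$ unmarked leaves up to the roots of their components. Every vertex of $F$ has at most one parent. So $A_0$ is determined by the set of unmarked leaves and by the number of new arcs that each of them contributes in turn. This gives at most $C^k(n/k)^{\ell-q}$ choices for $A_0$.

The rest of $A$ consists of at most one path per component, going down from a vertex of $A_0$ to the marked leaf. If these paths have $p$ arcs in total, there are at most $C^k\Delta^p$ ways to choose them. To specify $\iota$, first choose the images of the marked leaves, in at most $n^q$ ways. This determines the images of their ancestors in $A$, which include all the roots and cover the $p$ arcs above. Embedding the remaining arcs from the roots downwards gives at most $\Delta^{j-p}$ choices. Summing over $p$ proves \eqref{eq: two}.
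\end{proof}

\begin{lemma}\label{l: pairs}
Let $|S|=j$, and let $z_S(\pi)$ be the number of $z\in Z_S$ with $\pi(z)=\pi$. Then
\[
\sum_\pi z_S(\pi)^2w(\pi)\le C^k\Big(\frac{k\Delta^{3/2}}n\Big)^j\big(kn\Delta^4\big)^{k-j}.
\]
\end{lemma}
\begin{proof}
The left-hand side counts pairs $z,z'\in Z_S$ with the same partition $\pi$, each with weight $w(\pi)$. We build such a pair in stages, keeping track of the weight of the partition of the positions filled so far.

First fill the $2j$ positions belonging to $S$. This amounts to choosing a pair $(A,\iota)$ as above and an ordering of the $j$ arcs of $A$. The resulting partition has $j+q$ blocks and $\ell$ singletons. By Lemma~\ref{l: triples}, the total weight at this point is at most
\[
j!\sum_{q,\ell}t(j,q,\ell)\,n^{-j-q}(k/n)^{\ell/2}\le C^k\big(k\Delta^{3/2}/n\big)^j.
\]

Now fill the other $2(k-j)$ positions one by one, in $z$ and $z'$ simultaneously. If the position opens a new block, there are at most $n^2$ choices and the weight is multiplied by $n^{-1}(k/n)^{1/2}$. Otherwise it joins one of at most $2k$ blocks. Then there are at most $\Delta^2$ choices for each block, and the weight is multiplied by at most $(n/k)^{1/2}$. So each position multiplies the total weight by at most $3\Delta^2\sqrt{kn}$.
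\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: levels}]
Let $|S|=j$. We have $\sum_{z\in Z_S}\alpha(z)=\sum_\pi z_S(\pi)a(\pi)$. By the Cauchy--Schwarz inequality and Lemmas~\ref{l: cancel} and~\ref{l: pairs}, the square of the contribution of $S$ to the bound in Lemma~\ref{l: expand} is at most
\[
C^k\Big(\frac Nk\Big)^kN^{-2(k-j)}D^{-2k}\Big(\frac{k\Delta^{3/2}}n\Big)^j\big(kn\Delta^4\big)^{k-j}
=C^k\Big(\frac{\Delta^{3/2}}D\Big)^j\Big(\frac{\Delta^4}{D^3}\Big)^{k-j}.
\]
Since $D\ge\Delta^{3/2}$, we have $\Delta^4/D^3\le\Delta^{3/2}/D$. It remains to sum over the $2^k$ sets $S$.
\end{proof}

\section{Growing the forest}\label{s: grow}
We now fix $\Delta$ and $D$ with $C_0\Delta^{3/2}/D\le1/4$, and let $n\to\infty$. Proposition~\ref{prop: levels} gives
\begin{equation}\label{eq: tail}
\|Y\|^2\le2\qquad\text{and}\qquad\Big\|\sum_{k>K}Y_k\Big\|^2\le4^{-K}\quad\text{for every }K.
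\end{equation}

\subsection{Short cycles}
By a cycle we mean a cycle of the underlying multigraph, possibly of length $1$ or $2$. Its \emph{type} is its isomorphism class as a directed graph. Let $X_\omega$ be the number of cycles of type $\omega$ in $\vec G(\sigma)$, and let $X^{K}$ be the vector of these counts over all types of length at most $K$. Let $\mathcal E_K$ be the event that no connected subgraph with at most $2K$ arcs contains two cycles.

\begin{lemma}\label{l: low}
For given $n$ and $K$, on the event $\mathcal E_K$ the value of $Y_0+\cdots+Y_K$ is determined by $X^K$.
\end{lemma}
\begin{proof}
For a directed multigraph $H$, let $\emb(H)$ count its embeddings into $\vec G(\sigma)$, injective on both vertices and arcs. The function $Y_0+\cdots+Y_K$ lies in $L_K$, and it is $\Gamma$-invariant because $Y$ and $L_K$ are. Averaging over $\Gamma$ therefore expresses it as a linear combination of the functions $\emb(H)$, where $H$ has at most $K$ arcs. We show by induction on $|V(H)|$ that each of these is determined by $X^K$ on $\mathcal E_K$.

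An isolated vertex of $H$ only contributes a constant factor. Suppose that $v$ is a leaf of $H$, with arc $uv$, say. Let $i$ be the out-degree of $u$ in $H-v$. In each embedding of $H-v$, exactly $D-i$ unused arcs leave the image of $u$. Classifying them by their head gives
\[
(D-i)\emb(H-v)=\emb(H)+\sum_{v'\ne v}\emb(H_{v=v'}),
\]
where $H_{v=v'}$ is obtained by identifying $v$ with $v'$. So the induction hypothesis applies.

Finally, suppose that $H$ has minimum degree at least $2$. On $\mathcal E_K$ we have $\emb(H)=0$ unless $H$ is a disjoint union of cycles. In that case $\emb(H)$ is determined by $X^K$, because the cycles of length at most $K$ in $\vec G(\sigma)$ are vertex-disjoint.
\end{proof}

\begin{lemma}\label{l: poisson}
Fix $K$, and let $\sigma$ be either uniform or distributed as $\sigma^*$. Then $\mathcal E_K$ holds \textbf{whp}, and each $\E X_\omega$ is bounded away from $0$ and $\infty$ for large $n$. Along any subsequence on which these means converge, the coordinates of $X^K$ converge in distribution to independent Poisson variables with the limiting means.
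\end{lemma}
\begin{proof}
We may replace $\sigma^*$ by $\sigma_P$; the uniform case is the same argument with $P$ empty. The graph $\vec G(\sigma_P)$ consists of $F$ and of \emph{free} arcs, given by a uniform bijection from $\Omega\setminus P^-$ to $\Omega\setminus P^+$. Any $r=O(1)$ compatible free arcs are present with probability $(1+o(1))(N-|P|)^{-r}$.

Removing the $r\ge1$ free arcs from a cycle leaves $r$ paths of $F$, possibly trivial. So there are $O(n^r)$ potential cycles of a given type with $r$ free arcs, and $\E X_\omega=O(1)$. Every cell has at least two elements outside $P^-$ and two outside $P^+$, so the cycles made only of free arcs give $\E X_\omega=\Omega(1)$.

If a connected graph of bounded size has two cycles and $r$ free arcs, then removing those arcs leaves at most $r-1$ subtrees of $F$. The expected number of such subgraphs is therefore $O(1/n)$. This shows that $\mathcal E_K$ holds \textbf{whp}, and that intersecting cycles contribute $o(1)$ to any joint factorial moment of $X^K$. Tuples of vertex-disjoint cycles contribute the corresponding product of means, up to $o(1)$, since only an $O(1/n)$ fraction of the tuples of potential cycles intersect. The method of moments completes the proof.
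\end{proof}

\subsection{Proof of Theorem \ref{th: forest}}
We may assume that $cd^{2/3}\ge1$. Let $\Delta=\max\{2,\lfloor cd^{2/3}\rfloor\}$ and $D=\lfloor d/2\rfloor$. If $c$ is small enough, then $D\ge2\Delta^{3/2}$ and $C_0\Delta^{3/2}/D\le1/4$. By joining components at vertices of degree at most $1$, we extend $F_n$ to a tree $F$ of maximum degree at most $\Delta$. By Lemma~\ref{l: transfer}, it suffices to show that $Y(\sigma)>0$ \textbf{whp} for uniform $\sigma$.

Suppose instead that $\Pr(Y=0)\ge\eta>0$ along a subsequence. Passing to a further subsequence, we may assume that for each type $\omega$ the mean of $X_\omega$ tends to some $\nu_\omega>0$ under the uniform law, and to some $\nu^*_\omega>0$ under the law of $\sigma^*$. For a vector $x$ of non-negative integers, let $\mathcal A_x=\mathcal E_K\cap\{X^K=x\}$. Since $Y$ is the density of $\sigma^*$, Lemma~\ref{l: poisson} gives
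\[
\E[Y\mid\mathcal A_x]=\frac{\Pr(\sigma^*\in\mathcal A_x)}{\Pr(\sigma\in\mathcal A_x)}\longrightarrow W_K(x):=\prod_{|\omega|\le K}\Big(\frac{\nu^*_\omega}{\nu_\omega}\Big)^{x_\omega}e^{\nu_\omega-\nu^*_\omega}.
\]
Regard $W_K$ as a random variable by taking the $x_\omega$ to be independent Poisson variables with means $\nu_\omega$. By Jensen's inequality, Fatou's lemma and \eqref{eq: tail},
\[
\exp\Big(\sum_{|\omega|\le K}\frac{(\nu^*_\omega-\nu_\omega)^2}{\nu_\omega}\Big)=\E W_K^2\le2.
\]
Hence $\sum_\omega(\sqrt{\nu^*_\omega}-\sqrt{\nu_\omega})^2<\infty$. By Kakutani's theorem~\cite{Kak}, the two products of Poisson measures are then mutually absolutely continuous, so $W_K$ converges almost surely to a positive limit. Choose $\delta>0$ such that $\Pr(W_K<\delta)<\eta/2$ for all large $K$.

By Lemma~\ref{l: low}, on $\mathcal A_x$ the function $Y$ differs from $Y_{>K}=\sum_{k>K}Y_k$ by a constant. Chebyshev's inequality gives
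\[
\Pr(\{Y=0\}\cap\mathcal A_x)\le\frac{\E[Y_{>K}^2\mathbf 1_{\mathcal A_x}]}{\E[Y\mid\mathcal A_x]^2}.
\]
Sum this over a finite set of vectors $x$ with $W_K(x)\ge\delta$ whose Poisson measure exceeds $1-\eta/2$. By \eqref{eq: tail}, we obtain $\limsup\Pr(Y=0)\le\eta/2+4^{-K}/\delta^2$ along the subsequence. This is less than $\eta$ for large $K$, a contradiction.\qed

\section{Dividing the plot}\label{s: tiling}
We turn to Theorem~\ref{th: tiling}; the notation of Sections~\ref{s: plant} and~\ref{s: grow} is no longer in force. Choose $0<\delta<1$ with $(1-\delta)(1-\epsilon/8)-\delta\log(1/\delta)\ge1-\epsilon/6$, and set
\[
t=\lceil10^4/\epsilon\rceil,\qquad\xi=\frac{\epsilon^2}{48t},\qquad M=\lceil20/\epsilon\rceil+10,\qquad B=M(t+1),\qquad\beta=\frac{\delta}{96B}.
\]
Small constants $\tau,\eta,\theta,\gamma$, depending only on $\epsilon$, will be chosen below in this order. The least eigenvalue of $G$ is at most $-1$, so $d\ge1/\gamma$, and we may assume that $d$ is large in terms of all constants other than $\gamma$. Let
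\[
r=\lceil(1+\epsilon/2)k\rceil,\qquad\rho=d/r,\qquad\kappa=\delta\rho/2.
\]
Then $r\le2k$ and $\log d\le(1-\epsilon/2)\rho$. In particular, $n/r\ge\rho\ge\log d$.

Call a vertex set \emph{dense} if it induces a connected graph with all degrees in $[\kappa,6B\rho]$. Given sets $W_1,\ldots,W_r$, we write $W_J=\bigcup_{j\in J}W_j$, where $J$ always ranges over the at most $d^M$ subsets of $\br r$ with at most $M$ elements.

\begin{proposition}\label{prop: colour}
There are sets $W_1,\ldots,W_r$ covering $V(G)$, and disjoint sets $U_j\subseteq W_j$ for $j\in\br r$, with the following properties.
\begin{enumerate}[(P\arabic*)]
\item $d(v,U_j)\ge\delta\rho$ and $d(v,W_j)\le6(t+1)\rho$ for every vertex $v$ and every $j\in\br r$.\label{p: degree}
\item At least $k$ of the sets $U_j$ have size at most $(1-\epsilon/4)n/k$.\label{p: size}
\item No $W_J$ contains a dense set of size at most $2\eta n/r$.\label{p: dense}
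\item No $W_J$ contains sets $X,Y$ with $|X|,|Y|\ge\eta n/r$ and $e(X,Y)=0$.\label{p: empty}
\end{enumerate}
\end{proposition}

We construct the sets at random and define four families of bad events, each of load at most $d^{-12}$.

\subsection{The colouring}
Each vertex $u$ is declared \emph{spare} with probability $\epsilon/8$, and receives uniformly random colours $c_0(u),\ldots,c_t(u)\in\br r$. All these choices are independent. Let $W_j$ be the set of vertices that receive colour $j$ at least once. Each $W_J$ then contains the vertices independently, each with probability at most $B/r$.

Let $A_j$ be the set of vertices $u$ that are not spare and have $c_0(u)=j$. Define the \emph{list} of a vertex $u$ by
\[
L(u)=\{j\in\br r: d(v,A_j)<\delta\rho\text{ for some neighbour $v$ of }u\}.
\]
If $u$ is spare and one of $c_1(u),\ldots,c_t(u)$ lies in $L(u)$, then $u$ is \emph{recruited} by the first such colour. Let $U_j$ consist of $A_j$ and the vertices recruited by $j$. The sets $U_j$ are disjoint, and $U_j\subseteq W_j$.

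\begin{lemma}\label{l: local}
Let $E_v$ be the event that \ref{p: degree} fails at $v$, or that more than $2t\xi d$ neighbours of $v$ are recruited. The family of all the events $E_v$ has load at most $d^{-12}$.
\end{lemma}
\begin{proof}
We first show that lists are short. Let $h=\lceil\xi r\rceil$. If $|L(u)|\ge h$, then there are distinct colours $j_1,\ldots,j_h$ and neighbours $v_1,\ldots,v_h$ of $u$, possibly repeated, with $\sum_id(v_i,A_{j_i})\le\delta\rho h$. Each vertex contributes at most $1$ to this sum, since the colours are distinct. So for fixed $j_i$ and $v_i$, it is a sum of independent Bernoulli variables with mean $(1-\epsilon/8)\rho h$. By Lemma~\ref{l: chernoff} and the choice of $\delta$,
\[
\Pr(|L(u)|\ge h)\le2^rd^he^{-(1-\epsilon/6)\rho h}\le2^re^{-\epsilon\rho h/3}\le2^{d/\log d}e^{-\epsilon\xi d/3}.
\]
Thus, with probability $1-e^{-\Omega_\epsilon(d)}$, every neighbour $u$ of $v$ has $|L(u)|\le\xi r$, and at least $\epsilon d/16$ neighbours of $v$ are spare.

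Condition on a choice of the spare vertices and of $c_0$ for which this holds. The neighbours of $v$ are now recruited independently, each with probability at most $t\xi$. So more than $2t\xi d$ are recruited with probability $e^{-\Omega_\epsilon(d)}$.

If $d(v,A_j)<\delta\rho$, then $j$ is in the list of every neighbour of $v$. Each spare neighbour is then recruited by $j$ with probability at least $t(1-\xi)^t/r\ge t/(2r)$. The expected number of neighbours recruited by $j$ is at least $\epsilon t\rho/32\ge300\rho$. Hence $d(v,U_j)<\delta\rho$ with probability at most $2e^{-25\rho}\le2d^{-25}$.

Finally, without any conditioning, $\Pr(d(v,W_j)>6(t+1)\rho)\le(e/6)^{6(t+1)\rho}\le d^{-25}$. Taking a union bound over $j$, we get $\Pr(E_v)\le d^{-20}$. The event $E_v$ is determined by the variables within distance $3$ of $v$, and there are at most $2d^3$ such vertices. The load is therefore at most $2d^3\cdot d^{-20}\cdot2\le d^{-12}$.
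\end{proof}

\begin{lemma}\label{l: size}
Let $E$ be the event that $\sum_{j\in I}|A_j|>|I|n/r$ for some set $I$ of $r-k+1$ colours. Then $\{E\}$ has load at most $d^{-12}$. If neither $E$ nor any $E_v$ occurs, then \ref{p: size} holds.
\end{lemma}
\begin{proof}
We have $|I|\ge\epsilon k/2\ge\epsilon r/4$, and the sum is binomial with mean $(1-\epsilon/8)|I|n/r$. So $\Pr(E)\le2^re^{-\Omega_\epsilon(n)}$. As $r\le n/\log d$ and $n>d$, the bound on the load follows.

If no $E_v$ occurs, then by regularity at most $2t\xi n$ vertices are recruited. The $k$-th smallest of the sizes $|U_j|$ is at most the average of the $r-k+1$ largest ones. If $E$ does not occur, this average is at most
\[
\frac nr+\frac{2t\xi n}{\epsilon k/2}\le\Big(1-\frac\epsilon3+\frac\epsilon{12}\Big)\frac nk=\Big(1-\frac\epsilon4\Big)\frac nk.\qedhere
\]
\end{proof}

\subsection{Dense sets and empty pairs}
The next lemma is deterministic. It shows that a dense set has a constant proportion of its vertices in one of a few small containers.

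\begin{lemma}\label{l: container}
There is $C=C(\epsilon)$ such that the following holds for every $\tau>0$, provided that $\eta$ and $\gamma$ are small enough in terms of $\tau$ and $\epsilon$. For each integer $\kappa\le s\le2\eta n/r$ there is a family $\mathcal Z_s$ of vertex sets of size at most $\tau rs$ such that
\begin{enumerate}[(a)]
\item every dense set $S$ of size $s$ satisfies $|S\cap Z|\ge\beta s$ for some $Z\in\mathcal Z_s$;
\item every vertex lies in at most $C^s$ members of $\mathcal Z_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C_1=\log(1/\beta)+4$ and $\zeta=\tau\delta/(2C_1)$, so that $\zeta d\cdot C_1s/\kappa=\tau rs$. Let $S$ be a dense set of size $s$. Note that the maximum degree of $G[S]$ is at most $6B\rho=\kappa/(8\beta)$.

For any $Q\subseteq S$, some vertex of $S$ has at least $\kappa|Q|/s$ neighbours in $Q$. So we can greedily choose $S_1\subseteq S$ with $|S_1|\le C_1s/\kappa$ such that $X=N(S_1)$ contains all but at most $\beta s$ vertices of $S$. We have $|X|\le dC_1s/\kappa\le4C_1\eta n/\delta$. By Lemma~\ref{l: mixing},
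\[
e(X,X)\le(4C_1\eta/\delta+\gamma)d|X|\le\zeta^2d|X|.
\]
Hence $H=\{x\in X:d(x,X)>\zeta d\}$ has size at most $\zeta|X|\le\tau rs$. If $|S\cap H|\ge\beta s$, set $S_2=\varnothing$ and $Z=H$.

Otherwise, $S'=(S\cap X)\setminus H$ misses at most $2\beta s$ vertices of $S$, and so $e(S',S')\ge\kappa s/2$. For any $Q\subseteq S'$ with $|Q|<\beta s$, we then have $e(S',S'\setminus Q)\ge3\kappa s/8$. So some vertex of $S'$ has at least $3\kappa/8$ neighbours in $S'\setminus Q$. We can therefore greedily choose a non-empty $S_2\subseteq S'$ with $|S_2|\le C_1s/\kappa$ and $|N(S_2)\cap S'|\ge\beta s$. Set $Z=N(S_2)\cap X$. Since $S_2\subseteq X\setminus H$, we have $|Z|\le\zeta d|S_2|\le\tau rs$.

Let $\mathcal Z_s$ consist of all the sets $Z$ obtained in this way. Then (a) holds. In both cases $Z$ is determined by $(S_1,S_2)$, and $Z\subseteq N(S_1)$.

For (b), suppose that $v\in Z$. Let $S_0$ be a maximal subset of $S$ whose vertices are at distance at least $3$ from each other in $G[S]$. Their neighbourhoods in $S$ are disjoint, so $|S_0|\le s/\kappa$. Every vertex of $S$ is within distance $2$ of $S_0$, and $G[S]$ is connected. Hence $S_0\cup S_1\cup S_2\cup\{v\}$ is connected in the fifth power of $G$, and it has at most $f=(2C_1+2)s/\kappa$ vertices. That power has maximum degree at most $2d^5$, so it has at most $(2ed^5)^i$ connected $i$-sets containing $v$. The number of possible pairs $(S_1,S_2)$ is thus at most $\sum_{i\le f}4^i(2ed^5)^i\le d^{6f}$. This is at most $C^s$, because $\kappa\ge(\delta/2)\log d$.
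\end{proof}

Our third family consists of the events $|W_J\cap Z|\ge\beta s$, for all $J$, all $s$ as in Lemma~\ref{l: container}, and all $Z\in\mathcal Z_s$. If none of them occurs, then \ref{p: dense} holds. Each is determined by at most $\tau rs$ variables and, by Lemma~\ref{l: chernoff}, has probability at most $(e\tau B/\beta)^{\beta s}$. So the load of this family is at most
\begin{equation}\label{eq: third}
d^M\sum_{s\ge(\delta/2)\log d}\Big(eC(e\tau B/\beta)^\beta\Big)^s\le d^{-12},
\end{equation}
provided that $\tau$ is small enough. We fix such a $\tau$, and then fix $\eta$ as required by Lemma~\ref{l: container}.

\begin{lemma}\label{l: empty}
The family consisting of the single event that \ref{p: empty} fails has load at most $d^{-12}$.
\end{lemma}
\begin{proof}
Suppose that $X,Y\subseteq W_J$ violate \ref{p: empty}. Start with $X_0=\varnothing$, and write $U=V(G)\setminus N(X_0)$ for the current $X_0$. As long as $|U|>\theta n$ and some $x\in X$ has $d(x,U)\ge\theta d/2$, add $x$ to $X_0$. At the end, $|X_0|\le2n/(\theta d)\le\eta n/(2r)$, since $\rho$ is large.

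If now $|U|\le\theta n$, set $Z=U$, and note that $Y\subseteq Z$. Otherwise set $Z=\{x\in V(G):d(x,U)<\theta d/2\}$, and note that $X\subseteq Z$. In the latter case $e(Z,U)\le d|Z||U|/(2n)$, so Lemma~\ref{l: mixing} gives $|Z||U|\le4\gamma^2n^2$. Taking $\gamma\le\theta/2$, we get $|Z|\le\theta n$ in both cases.

The set $Z$ is determined by $X_0$. Moreover, $W_J$ contains $X_0$ and at least $\eta n/(2r)$ vertices of $Z\setminus X_0$, and for fixed $X_0$ these two events are independent. Since $\sum_{X_0}(B/r)^{|X_0|}\le e^{Bn/r}$, the load is at most
\[
e^{n/d^{10}}\cdot d^Me^{Bn/r}\Big(\frac{2e\theta B}{\eta}\Big)^{\eta n/(2r)}.
\]
As $n/r\ge\max\{\log d,\,n/d\}$, this is at most $d^{-12}$ when $\theta$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: colour}]
By Lemmas~\ref{l: local}, \ref{l: size} and~\ref{l: empty} and by \eqref{eq: third}, the union of the four families has load at most $4d^{-12}\le d^{-11}$. By Lemma~\ref{l: lll}, some outcome avoids all of them, and this outcome satisfies \ref{p: degree}--\ref{p: empty}.
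\end{proof}

\subsection{Proof of Theorem \ref{th: tiling}}
Take the sets from Proposition~\ref{prop: colour}, numbered so that $U_1,\ldots,U_k$ satisfy the bound in \ref{p: size}. Let $m=\lfloor n/k\rfloor$. Since $m$ is large, each of these $k$ sets has size at most $m-\epsilon m/5$.

We first extend them to disjoint sets $V_1,\ldots,V_k$ of size exactly $m$. Split the vertices outside $U_1\cup\cdots\cup U_k$ into $r\le2k$ groups, the $j$-th of which lies in $W_j$. From each group remove a piece of fewer than $\epsilon m/10$ vertices, so that the size of what is left is divisible by $\lceil\epsilon m/10\rceil$. Distribute these pieces among $U_1,\ldots,U_k$, at most two to each. Then list the remaining vertices group by group, and use them in this order to fill the $k$ sets in turn up to size $m$. In this last step, each set receives vertices from at most $10/\epsilon+2$ groups.

Thus each $V_i$ is covered by at most $10/\epsilon+5$ of the sets $W_j$. Consequently, for any $i\ne i'$, the set $V_i\cup V_{i'}$ lies in some $W_J$.

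Suppose that there is no perfect matching between $V_i$ and $V_{i'}$. By Hall's theorem, there are $X\subseteq V_i$ and $Y\subseteq V_{i'}$ with $|X|+|Y|=m+1$ and $e(X,Y)=0$. By symmetry we may assume that $|X|\le|Y|$, and then \ref{p: empty} gives $|X|<\eta n/r$.

The set $X\cup(V_{i'}\setminus Y)$ has $2|X|-1$ vertices. Since $U_{i'}\subseteq V_{i'}$, it spans at least $\delta\rho|X|=2\kappa|X|$ edges by \ref{p: degree}. It therefore contains a set $S$ that induces a connected graph of minimum degree at least $\kappa$. As $S\subseteq W_J$, property \ref{p: degree} also bounds the maximum degree of $G[S]$ by $6M(t+1)\rho=6B\rho$. So $S$ is a dense subset of $W_J$ of size at most $2\eta n/r$, contradicting \ref{p: dense}.\qed

\end{document}
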